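\documentclass[a4paper,10pt]{amsart}

\usepackage{mathtools,amssymb,amsthm,enumitem,hyperref}
\usepackage[parfill]{parskip}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\wH}{\widetilde{H}}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title[Moment-angle manifolds and connected sums]{Moment-angle manifolds that are\\ connected sums of products of two spheres}
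\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a moment-angle manifold over a Gorenstein$^*$ complex, other than the boundary of a simplex, is homeomorphic to a connected sum of products of two spheres if and only if the moment-angle complex of one (equivalently, every) vertex deletion is homotopy equivalent to a wedge of spheres. The homeomorphism can be taken to be a diffeomorphism for any smooth structure in which the torus acts smoothly. In particular, the rational homotopy equivalences found by Amelotte and Briggs for almost quasi-Koszul Stanley--Reisner ideals can be replaced by homeomorphisms. For complexes of dimension at most four the criterion depends only on the integral cohomology ring, and in dimension three it amounts to chordality of the $1$-skeleton, as conjectured by Kovyrshina and Panov.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
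\tableofcontents

\section{Introduction}

The moment-angle complex $\Z_K$ of a simplicial complex $K$ on $m$ vertices is a space with a $T^m$-action whose cohomology is the Koszul homology of the Stanley--Reisner ring of $K$. When $K$ is a Gorenstein$^*$ complex, such as a triangulated sphere, $\Z_K$ is a closed topological manifold~\cite{Cai}. These manifolds can be very complicated, yet most of those that have been identified are connected sums of products of two spheres. In this paper we give a necessary and sufficient condition for this to happen.

The first examples come from polytopes. Work of McGavran~\cite{Mc}, Bosio and Meersseman~\cite{BM}, Gitler and L\'opez de Medrano~\cite{GL}, and Chen, Fan and Wang~\cite{CFW} shows that $\Z_K$ is diffeomorphic to such a connected sum when $K$ bounds a stacked polytope or an even-dimensional neighbourly polytope. Amelotte and Briggs~\cite{AB} found a homological property shared by these examples: the Stanley--Reisner ideal $I_K$ is \emph{almost quasi-Koszul}. For every Gorenstein$^*$ complex with this property they proved that $\Z_K$ is a wedge of spheres with one cell attached, and that it is \emph{rationally} homotopy equivalent to a connected sum of products of two spheres \cite[Theorem~B]{AB}. The integral attaching map of the top cell was left undetermined.

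More has since been proved in special cases. For odd-dimensional neighbourly spheres, Membrillo Solis and Theriault~\cite{MT} obtained an integral homotopy equivalence, leaving open both the homeomorphism type and the even-dimensional case. Kovyrshina and Panov~\cite{KP2} obtained a diffeomorphism for starshaped spheres which are either odd-dimensional and neighbourly, or three-dimensional with a chordal $1$-skeleton and a vertex adjacent to all others. Our main theorem needs no hypothesis of neighbourliness, linearity or geometric realisability.

\begin{theorema}[Section~\ref{sec_top}]\label{thmA}
Let $K\neq\partial\Delta^{m-1}$ be a Gorenstein$^*$ complex of dimension $n-1$ on the vertex set $[m]$. The following are equivalent:
\begin{enumerate}[label={\normalfont(\alph*)}]
\item $\Z_K$ is homeomorphic to a connected sum of products of two spheres;
\item $\Z_K$ is homotopy equivalent to a connected sum of products of two spheres;
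\item $\Z_{K\sm i}$ is homotopy equivalent to a wedge of spheres for every $i\in[m]$;
\item $\Z_{K\sm i}$ is homotopy equivalent to a wedge of spheres for some $i\in[m]$.
\end{enumerate}
When they hold, there is for each $i$ a homeomorphism
\[
\Z_K\;\cong\mathop{\#}_{\varnothing\neq U\subseteq[m]\sm i}\ \mathop{\#}_{p\geqslant0}\ \big(S^{p+|U|+1}\times S^{m+n-p-|U|-1}\big)^{\#\operatorname{rank}\wH_p(K_U)},
\]
and $\Z_K$ is diffeomorphic to this connected sum in every smooth structure for which the $T^m$-action is smooth.
\end{theorema}

Smooth structures of this kind exist when $K$ is polytopal or starshaped, and Choi and Jang~\cite{CJ} have shown that they exist exactly when all links in $K$, including $K$ itself, are spheres. Condition (d) can be checked in many situations.

\begin{theorema}[Section~\ref{sec_apps}]\label{thmB}
Let $K\neq\partial\Delta^{m-1}$ be a Gorenstein$^*$ complex. The conditions of Theorem~\ref{thmA} hold
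\begin{enumerate}[label={\normalfont(\arabic*)}]
\item if $I_{K\sm i}$ is quasi-Koszul over every field for some $i$; in particular, if $I_K$ is almost quasi-Koszul over every field, or if $K$ is odd-dimensional and neighbourly;
\item for $K$ neighbourly of even dimension at least $4$, if and only if $H_*(\Z_K)$ is torsion-free;
\item for $\dim K\leqslant4$, if and only if the ring $H^*(\Z_K)$ is isomorphic to the cohomology ring of a connected sum of products of two spheres;
\item for $\dim K=3$, if and only if the $1$-skeleton of $K$ is a chordal graph.
\end{enumerate}
\end{theorema}

Part (1) upgrades \cite[Theorem~B]{AB} from a rational homotopy equivalence to a homeomorphism, and it imposes the linearity condition on only one deletion. Part (4) proves the chordal case of a conjecture of Kovyrshina and Panov~\cite{KP1}, who had established the corresponding statement for cohomology rings. We do not consider connected sums involving products of three or more spheres, for which see~\cite{KP2}.

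The proof of Theorem~\ref{thmA} rests on two observations. The first is that $\Z_K$ embeds as a hypersurface in a sphere, which lets surgery theory turn a sufficiently well chosen homotopy equivalence into a homeomorphism or diffeomorphism. One side of this hypersurface is a version of the filling used in~\cite{GL}, and the surgery argument is in the spirit of Browder~\cite{Br}. The second is that homology of multidegree $U$ lies in degrees between $|U|+1$ and $2|U|-1$, which puts every relevant homotopy class in the stable range. As in~\cite{MT}, we study the attaching map of the top cell using Hilton's theorem and the retractions onto full subcomplexes. Its unwanted terms need not vanish, but stability allows us to remove them by successive changes of basis, an integral analogue of the rational procedure of Stasheff~\cite{St}.

\subsection*{Notation and conventions}
Simplicial complexes have no ghost vertices. We write $K_U$ for the full subcomplex on $U\subseteq[m]$, and $K\sm i$ for $K_{[m]\sm\{i\}}$. Coefficients are integral unless indicated. A complex of dimension $n-1$ is \emph{Gorenstein$^*$} if the link of each face $\sigma$, including $\sigma=\varnothing$, has the homology of $S^{n-1-|\sigma|}$, and it is \emph{neighbourly} if any $\lfloor n/2\rfloor$ vertices span a face. A point counts as a wedge of spheres. A homology class is \emph{(stably) spherical} if it is in the image of the (stable) Hurewicz map.

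\section{Supports and Whitehead products}\label{sec_supp}

In this section $K$ is any simplicial complex on $[m]$. We extend the multigrading on the homology of $\Z_K$ to its homotopy groups.

\subsection*{The multigrading}
Recall that
\[
\Z_K=\big\{z\in(D^2)^m\,:\,\{i:|z_i|<1\}\in K\big\}
\]
is a $2$-connected finite complex, based at $(1,\ldots,1)$. For $V\subseteq[m]$, let $e_V\colon\Z_K\to\Z_K$ replace the coordinates outside $V$ by $1$. This is a retraction onto $\Z_{K_V}$, and $e_Ve_{V'}=e_{V\cap V'}$. If $G$ is an abelian group depending functorially on the pointed space $\Z_K$, M\"obius inversion shows that the operators
\[
\varepsilon_U=\sum_{V\subseteq U}(-1)^{|U\sm V|}e_V
\]
are orthogonal idempotents with sum $1$. Thus $G=\bigoplus_UG^U$, where $G^U=\varepsilon_UG$. We say that the elements of $G^U$ have \emph{support} $U$. They are characterised by being fixed by $e_V$ when $U\subseteq V$ and killed by $e_V$ otherwise.

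In homology this is Hochster's decomposition \cite[Theorem~4.5.8]{BP}:
\[
H_d(\Z_K)^U\cong\wH_{d-|U|-1}(K_U).
\]
The same holds in cohomology. The product of classes with supports $U$ and $V$ is zero if $U\cap V\neq\varnothing$; otherwise it has support $U\cup V$ and is induced, up to sign, by $K_{U\cup V}\subseteq K_U*K_V$. For $U\neq\varnothing$ the reduced homology of $K_U$ lies in degrees $0,\ldots,|U|-2$, so
\begin{equation}\label{eq_range}
H_d(\Z_K)^U\neq0\quad\Longrightarrow\quad|U|+1\leqslant d\leqslant2|U|-1.
\end{equation}
If $K$ is Gorenstein$^*$ of dimension $n-1$, then $\Z_K$ is a closed $(m+n)$-manifold \cite[Corollary~2.10]{Cai}. The summand of support $[m]$ is its top homology, and Poincar\'e duality pairs complementary supports:
\begin{equation}\label{eq_alex}
\wH_p(K_U)\cong\wH^{n-2-p}(K_{[m]\sm U}).
\end{equation}

\subsection*{Wedges of spheres}
Let $W=\bigvee_xS^{|x|}$ be a finite wedge of simply connected spheres. We call the inclusions $x$ of the summands \emph{letters}, and their iterated Whitehead products \emph{words}. A word $w$ with letters $x_1,\ldots,x_\ell$ has length $\ell(w)=\ell$, and is a map $S^{|w|}\to W$ with $|w|-1=\sum(|x_i|-1)$. We use the following classical facts \cite{Hi,Wh}.
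\begin{enumerate}[label={\normalfont(W\arabic*)}]
\item Every element of $\pi_d(W)$ is uniquely a sum $\sum w\circ\theta_w$, where $w$ runs through the basic words and $\theta_w\in\pi_d(S^{|w|})$.
\item The coefficient in $f\in\pi_{d-1}(W)$ of a basic word $[x,y]$ with $|x|+|y|=d$ is, up to sign, the cup product in $W\cup_fe^d$ of the classes dual to $x$ and $y$.
\item Precomposition with a suspension is additive, and $[w\circ\Sigma\theta,w'\circ\Sigma\theta']=\pm[w,w']\circ\Sigma(\theta\wedge\theta')$.
\item If $Y$ is a $c$-connected complex with $c\geqslant1$, then $\Sigma\colon\pi_d(Y)\to\pi_{d+1}(\Sigma Y)$ is onto for $d\leqslant2c+1$.
\end{enumerate}

\begin{definition}
A subset $U\subseteq[m]$ is \emph{spherical} if $\wH_*(\Z_K)^U$ is free and consists of spherical classes.
\end{definition}

By Whitehead's theorem, $\Z_{K_V}$ is homotopy equivalent to a wedge of spheres if and only if all subsets of $V$ are spherical.

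Suppose that all proper subsets of $U$ are spherical. For each $V\subsetneq U$ choose a basis of $\wH_*(\Z_K)^V$. The Hurewicz map commutes with $\varepsilon_V$, so each basis element lifts to $\pi_*(\Z_K)^V\subseteq\pi_*(\Z_{K_V})$. The lifts assemble into a map
\begin{equation}\label{eq_j}
j\colon W=\bigvee_xS^{|x|}\longrightarrow\Z_{K_U},
\end{equation}
which is injective in homology with cokernel $H_*(\Z_K)^U$. Each letter $x$ comes with a support $U_x\subsetneq U$, and we write $U_w$ for the union of the supports of the letters of a word $w$. By \eqref{eq_range},
\begin{equation}\label{eq_word}
|w|\geqslant|U_w|+1.
\end{equation}

\begin{lemma}\label{lem_kernel}
Every element in the kernel of $j_*\colon\pi_*(W)\to\pi_*(\Z_{K_U})$ is a sum of terms $w\circ\theta$ with $w$ basic and $U_w=U$. Moreover, $\pi_d(\Z_K)^U=0$ for $d\leqslant|U|$.
\end{lemma}

\begin{proof}
Let $e_V$ act on $W$ as the projection to the subwedge $W_V$ of letters with support contained in $V$. Then $je_V\simeq e_Vj$, so $j_*$ preserves supports, and $w\circ\theta$ has support $U_w$ by naturality of Whitehead products. For $V\subsetneq U$, the map $W_V\to\Z_{K_V}$ is a homology isomorphism, hence a homotopy equivalence. Therefore $j_*$ is injective on $\pi_*(W)^V$, and the first claim follows from (W1).

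By \eqref{eq_range} the map $j$ is $|U|$-connected, so it is onto on $\pi_d$ for $d\leqslant|U|$. In these degrees $\pi_d(W)^U=0$, by (W1) and \eqref{eq_word}.
\end{proof}

\section{Moment-angle manifolds as hypersurfaces}\label{sec_hyp}

From here until the end of Section~\ref{sec_top}, $K$ is as in Theorem~\ref{thmA}. We put
\[
M=\Z_K,\qquad N=m+n,\qquad X=\Z_{K\sm m},\qquad F=\{z\in X:(z,0)\in M\},
\]
and identify $X$ with $X\times\{1\}\subseteq M$. Note that $m\geqslant n+2$ and $N\geqslant6$. We treat two cases at once. In the \emph{topological case} all manifolds are topological. In the \emph{smooth case} $M$ has a fixed smooth structure for which the torus action is smooth, all manifolds are smooth, and corners are rounded. ``Isomorphic'' means homeomorphic or diffeomorphic accordingly.

\subsection*{The embedding}

\begin{proposition}\label{prop_embed}
There is a decomposition $S^{N+1}=Q\cup_MC$ into compact simply connected manifolds with common boundary $M$, such that:
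\begin{enumerate}[label={\normalfont(\arabic*)}]
\item $(Q,M)\simeq(X,F)\times(D^2,S^1)$;
\item under $Q\simeq X$, the inclusion $q\colon M\to Q$ is homotopic to the retraction $e_{[m-1]}$;
\item the inclusion $c\colon M\to C$ is null-homotopic on $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $0\leqslant s\leqslant m$, let
\[
M_s=\{z\in M\,:\,z_i\in(0,1]\text{ for all }i>s\}.
\]
This is the quotient of the open set $\{z_i\neq0\text{ for }i>s\}$ by the free action of the last $m-s$ circles, so in the smooth case it is a smooth manifold. For $s\geqslant1$ the $s$th circle acts on $M_s$ with fixed set $F_s=\{z_s=0\}$, and $M_s\sm F_s\to M_{s-1}$ is a trivial principal circle bundle. We claim that
\begin{equation}\label{eq_spin}
M_s\cong(P_s\times S^1)\cup(F_s\times D^2),
\end{equation}
where $P_s\subseteq M_{s-1}$ is closed, with bicollared frontier $F_s$ and complement $F_s\times(0,1)$.

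In the topological case, take $P_s=\{z_s\geqslant\frac12\}$ and use that $\{z\in M_s:|z_s|<1\}$ is the product of $F_s$ with an open disc. In the smooth case the same product shows that the submanifold $F_s$ has codimension two. Choose a closed invariant tubular neighbourhood of it, and let $P_s$ be the orbit space of the complement of its interior. The principal bundle has a continuous section, hence a smooth one. This section trivialises the bundle over $P_s$, and in particular the normal circle bundle of $F_s$, which gives \eqref{eq_spin}.

The right side of \eqref{eq_spin} is the frontier of $P_s\times D^2$ in $M_{s-1}\times\R^2$, and it is bicollared. We obtain open embeddings $M_s\times\R\hookrightarrow M_{s-1}\times\R^2$, and by composing them an open embedding
\[
M_{m-1}\times\R\hookrightarrow E\coloneqq M_0\times\R^m.
\]
Now $M_0$ is the open cone on $K$. So $E$ is contractible, and the one-point compactification of $E\times\R$ is the join $\partial\Delta^{m+2}*K$. A polyhedral homology manifold of dimension at least five with simply connected vertex links is a topological manifold, by the theorem of Cannon and Edwards (\cite{Can}; see \cite[\S10.4]{D}). This applies to the join, which is then a homotopy sphere and hence homeomorphic to $S^{N+1}$. Thus $E\times\R$ is homeomorphic to $\R^{N+1}$, and in the smooth case it is diffeomorphic to $\R^{N+1}$ by~\cite{Sta}.

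Write $P=P_m$, which is compact, and set
\[
Q=P\times D^2\subseteq(M_{m-1}\times\R)\times\R\subseteq E\times\R\subseteq S^{N+1}.
\]
Its frontier is a bicollared copy of $M$. Let $C$ be the closure of its complement. Both $Q$ and $C$ are simply connected by van Kampen's theorem.

The orbit space of $M$ under the last circle is the mapping cylinder of $F\subseteq X$, and it is obtained from $P$ by adding a collar along $F_m$. This gives (1). The composite $M\to Q\to P$ is homotopic to the orbit map, which gives (2). For (3), note that $X$ is simply connected and lies in $M\sm F_m\simeq P\times S^1$. Its inclusion is therefore homotopic in $M$ to a map into $P\times\{(0,1)\}$. This set lies in $E\times\{1\}$, which is contractible and misses the interior of $Q$.
\end{proof}

\begin{corollary}\label{cor_mu}
There is a stably spherical class $\mu\in\wH_{N-1}(X/F)$ such that cap product with $\mu$ gives isomorphisms $H^p(X)\to H_{N-1-p}(X,F)$ for all $p$.
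\end{corollary}

\begin{proof}
The collapse map $S^{N+1}\to Q/M\simeq\Sigma^2(X/F)$ represents the fundamental class of $Q$. Let $\mu$ be the double desuspension of this class, and apply Lefschetz duality to $(Q,M)$.
\end{proof}

\subsection*{Recognising connected sums}
Let $\cA$ and $\cB$ be finite sets of letters, interchanged by an involution $x\mapsto x^*$ with $|x|+|x^*|=N$. Write $W=W_\cA\vee W_\cB$ for the corresponding wedge of spheres. We call a map $j\colon W\to M$ \emph{adapted} if it is a homology isomorphism in degrees less than $N$, and $cj|_{W_\cA}$ and $qj|_{W_\cB}$ are null-homotopic.

By Mayer--Vietoris, $H_d(M)\cong H_d(Q)\oplus H_d(C)$ for $0<d<N$, while $Q$ and $C$ have no homology in degrees $d\geqslant N$. So for an adapted map,
\begin{equation}\label{eq_sides}
qj\colon W_\cA\to Q\quad\text{and}\quad cj\colon W_\cB\to C\quad\text{are homotopy equivalences.}
\end{equation}

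\begin{proposition}\label{prop_recog}
Let $f_0=\sum_{a\in\cA}[a,a^*]$. If some adapted map extends to a homotopy equivalence $\psi\colon W\cup_{f_0}e^N\to M$, then $M$ is isomorphic to $\#_{a\in\cA}(S^{|a|}\times S^{|a^*|})$.
\end{proposition}

\begin{proof}
Let $S^{N+1}=Q'\cup_{M'}C'$ be the standard decomposition, in which $Q'$ and $C'$ are the boundary connected sums of the manifolds $S^{|a|}\times D^{|a^*|+1}$ and $D^{|a|+1}\times S^{|a^*|}$ respectively. Then $M'\simeq W\cup_{f_0}e^N$. The inclusions $q'\colon M'\to Q'\simeq W_\cA$ and $c'\colon M'\to C'\simeq W_\cB$ restrict on $W$ to the two projections.

By \eqref{eq_sides} there are homotopy equivalences $\psi_Q\colon Q'\to Q$ and $\psi_C\colon C'\to C$ such that $q\psi\simeq\psi_Qq'$ and $c\psi\simeq\psi_Cc'$ after restriction to $W$. On $M'$ these pairs of maps differ by the action, through the top cell, of elements of $\pi_N(Q)$ and $\pi_N(C)$. Again by \eqref{eq_sides}, the map $\pi_N(W)\to\pi_N(Q)\oplus\pi_N(C)$ is onto. Altering $\psi$ on the top cell by an element of $\pi_N(W)$ removes both differences, and does not change $\psi$ in homology.

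Using collars, the three maps now glue to a map of triads
\[
\Psi\colon(S^{N+1};Q',C')\longrightarrow(S^{N+1};Q,C)
\]
which is a product near $M'$, has $\Psi^{-1}(Q)=Q'$, and restricts to homotopy equivalences on $M'$, $Q'$ and $C'$. In particular $\Psi$ is a homotopy equivalence. Let $\mathrm{CAT}$ denote $\mathrm{TOP}$ or $\mathrm{O}$ according to the case. The normal invariant in $[Q,G/\mathrm{CAT}]$ of $\Psi\colon(Q',M')\to(Q,M)$ is the restriction of the normal invariant of $\Psi$ in $[S^{N+1},G/\mathrm{CAT}]$. It is therefore trivial, since $Q\subseteq S^{N+1}$ is null-homotopic.

The $\pi$--$\pi$ theorem and the $h$-cobordism theorem show that a homotopy equivalence of compact manifold pairs of dimension at least six, with simply connected interiors and boundaries and with trivial normal invariant, is homotopic through maps of pairs to an isomorphism (see \cite[Theorem~3.3 and \S10]{Wa}, and \cite{KS} for the topological case). Hence $Q'\cong Q$, and so $M'\cong M$.
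\end{proof}

\section{Spherical classes and duality}\label{sec_one}

We next show that a single deletion controls all of the homology of $M$ below the top degree.

\begin{proposition}\label{prop_one}
If $X$ is homotopy equivalent to a wedge of spheres, then every proper subset of $[m]$ is spherical.
\end{proposition}

The proof has two parts. Duality represents the homology of $(M,X)$ by stably spherical classes on double suspensions, and the bounds \eqref{eq_range} allow us to desuspend them.

\begin{lemma}\label{lem_desusp}
Suppose that all proper subsets of $U\neq\varnothing$ are spherical. Let $Y$ be a finite pointed complex, let $g\colon\Sigma^2Y\to M$ be a pointed map, and let $y\in\wH_d(\Sigma^2Y)$ be stably spherical. Then $\varepsilon_Ug_*(y)$ is spherical.
\end{lemma}

\begin{proof}
By \eqref{eq_range} we may assume that $|U|\geqslant2$ and $d\leqslant2|U|-1$. Form the element $\varepsilon_Ug$ of the abelian group $[\Sigma^2Y,M]$; it induces $\varepsilon_Ug_*$ in reduced homology. Let $Y'$ be the $(|U|-2)$-skeleton of $Y$. Attaching the cells of $Y'$ one at a time gives exact sequences of abelian groups, natural in $M$, which build $[\Sigma^2Y',M]$ from subquotients of the groups $\pi_t(M)$ with $t\leqslant|U|$. Taking the summand of support $U$ is exact, so $[\Sigma^2Y',M]^U=0$ by Lemma~\ref{lem_kernel}.

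It follows that $\varepsilon_Ug$ factors up to homotopy through the $|U|$-connected complex $\Sigma^2(Y/Y')$. The image of $y$ in this complex is stably spherical of degree at most $2|U|-1$, and so it is spherical by (W4).
\end{proof}

\begin{lemma}\label{lem_dual}
If $X$ is homotopy equivalent to a wedge of spheres, then $H_*(M,X)$ is free. In degrees less than $N$ it has a basis consisting of images of stably spherical classes under maps $\Sigma^2Y\to M$, for various finite complexes $Y$.
\end{lemma}

\begin{proof}
For a pair of complexes $(A,B)$ put $S(A,B)=(A\times S^1)\cup(B\times D^2)$, so that $M=S(X,F)$. The subspace $(A\times\{1\})\cup(B\times D^2)$ deformation retracts onto $A$, and collapsing it leaves $(A/B)\wedge S^1$. There is therefore a natural isomorphism
\begin{equation}\label{eq_S}
H_d(S(A,B),A)\cong H_{d-1}(A,B).
\end{equation}
By Corollary~\ref{cor_mu} we get $H_d(M,X)\cong H^{N-d}(X)$, which is free.

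Triangulate $(X,F)$ so that there is a simplicial homotopy equivalence $g$ from $X$ to a triangulated wedge of spheres. Fix a summand $S^p$ of the wedge, let $g_p\colon X\to S^p$ be the corresponding component of $g$, and let $\alpha\in H^p(X)$ be the pullback of a generator. The classes $\mu\frown\alpha$ form a basis of $H_{<N-1}(X,F)$, so it is enough to treat one of them.

Choose a closed $p$-simplex $\Delta\subseteq S^p$, and put $R=g^{-1}(\Delta)$ and $Y=R\cap F$. Define
\[
\delta\colon X/F\longrightarrow(R/Y)\wedge(\Delta/\partial\Delta)
\]
by $\delta(z)=z\wedge g(z)$ for $z\in R$, sending all other points to the base point. Its composite with the map to $(X/F)\wedge S^p$ is homotopic to $z\mapsto z\wedge g_p(z)$. Hence $\delta_*(\mu)$ is the $p$-fold suspension of a stably spherical class $y\in\wH_{N-1-p}(R/Y)$ whose image in $H_*(X,F)$ is $\pm\mu\frown\alpha$.

The inclusion $R\subseteq X$ is null-homotopic, since $g$ is a homotopy equivalence carrying $R$ into a simplex. So $(R,Y)\to(X,F)$ factors through $(\cone R,Y)$. In particular $Y\neq\varnothing$, as $\mu\frown\alpha$ is nonzero of positive degree. Applying $S$ gives a map
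\[
\Sigma^2Y\simeq(\cone R/Y)\wedge S^1\simeq S(\cone R,Y)\longrightarrow M.
\]
The suspension of the image of $y$ in $\cone R/Y$ is stably spherical. By naturality of \eqref{eq_S}, it maps to the class in $H_{N-p}(M,X)$ corresponding to $\pm\mu\frown\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_one}]
The group $H_*(M)\cong H_*(X)\oplus H_*(M,X)$ is free by Lemma~\ref{lem_dual}. We show that $U\subsetneq[m]$ is spherical by induction on $|U|$. If $m\notin U$ this holds by hypothesis. If $m\in U$, then $\varepsilon_U$ kills $H_*(X)$, and $H_*(M)^U$ lies in degrees less than $N$. By Lemma~\ref{lem_dual} it is spanned by classes $\varepsilon_Ug_*(y)$ of the kind considered in Lemma~\ref{lem_desusp}, and these are spherical.
\end{proof}

\section{The attaching map of the top cell}\label{sec_top}

In this section we verify the hypothesis of Proposition~\ref{prop_recog}, assuming that every proper subset of $[m]$ is spherical.

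\subsection*{The leading term}
Construct $j\colon W\to M$ as in \eqref{eq_j}, with $U=[m]$. Let $\cA$ be the set of letters whose support does not contain $m$, and $\cB$ the set of remaining letters. By Poincar\'e duality we may choose the bases so that there is an involution $x\mapsto x^*$, interchanging $\cA$ and $\cB$, with
\[
U_{x^*}=[m]\sm U_x,\qquad|x|+|x^*|=N,
\]
and such that the classes dual to $x$ and $y$ have product $\pm1$ in $H^N(M)$ when $y=x^*$, and zero for all other $y$ of degree $N-|x|$.

The letters of $\cA$ map into $X$, and the images of the letters of $\cB$ are killed by $e_{[m-1]}$. So $j$ is adapted, by Proposition~\ref{prop_embed}. The relative Hurewicz theorem provides $f\in\pi_{N-1}(W)$ such that $j$ extends to a homotopy equivalence $W\cup_fe^N\to M$.

\begin{definition}
A word $w$ is \emph{full} if $U_w=[m]$ and $w$ contains letters from both $\cA$ and $\cB$. It \emph{covers} a letter $x$ if $U_w\supseteq U_x$ and $w$ contains a letter from the same set, $\cA$ or $\cB$, as $x$. For $\theta\in\pi_d(S^{|w|})$ with $d\geqslant|w|$, the \emph{level} of the expression $w\circ\theta$ is
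\[
(\ell(w)-1)+(d-|w|).
\]
Let $G^k\subseteq\pi_{N-1}(W)$ be generated by the $w\circ\theta$ of level at least $k$ with $w$ full. Let $G^k(x)\subseteq\pi_{|x|}(W)$ be generated by the $w\circ\theta$ of level at least $k$ with $w$ covering $x$.
\end{definition}

Since $|w|>\ell(w)$, we have $G^k=0$ for $k\geqslant N$.

\begin{lemma}\label{lem_lead}
After changing the signs of some letters of $\cB$, we have $f-\sum_{a\in\cA}[a,a^*]\in G^2$.
\end{lemma}

\begin{proof}
As $jf=0$, Lemma~\ref{lem_kernel} expresses $f$ as a sum of terms $w\circ\theta$ with $w$ basic and $U_w=[m]$. Each such $w$ contains a letter of $\cB$. Since $cjf=0$ and $j$ is adapted, \eqref{eq_sides} shows that the projection of $f$ to $W_\cB$ is zero. The terms involving only letters of $\cB$ can thus be discarded, and the remaining words are full. A full word has length at least two, so the terms of level less than two are multiples of basic words $[x,y]$ with $|x|+|y|=N$. Their coefficients are given by (W2).
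\end{proof}

\subsection*{Removing the higher terms}
The next lemma is where both bounds in \eqref{eq_range} are used.

\begin{lemma}\label{lem_filt}
For all letters $x$ and all $k,l\geqslant1$:
\begin{enumerate}[label={\normalfont(\arabic*)}]
\item $[G^k(x),G^l(x^*)]\subseteq G^{k+l+1}$;
\item $G^{k+1}\subseteq\sum_{y}[y,G^{k}(y^*)]$, where $y$ runs through all letters.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w$ covers $x$, then \eqref{eq_range} and \eqref{eq_word} give
\[
|x|\leqslant2|U_x|-1\leqslant2|w|-3.
\]
By (W4), every element of $\pi_{|x|}(S^{|w|})$ is then a suspension, and all iterated suspension maps out of this group are onto.

If $w$ covers $x$ and $w'$ covers $x^*$, then $[w,w']$ is full. By the previous paragraph, (W3) applies to the bracket of $w\circ\theta$ and $w'\circ\theta'$. Both the lengths of the words and the stems of $\theta$ and $\theta'$ add, which proves (1).

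For (2), let $w\circ\theta$ be a generator of $G^{k+1}$. By the Jacobi identity and graded commutativity, $w$ is an integral combination of words $[y,w']$, with $y$ a letter, having the same letters as $w$ counted with multiplicity. Each $[y,w']$ is full, so $w'$ covers $y^*$. It follows that
\[
\Sigma^{|y|-1}\colon\pi_{|y^*|}(S^{|w'|})\longrightarrow\pi_{N-1}(S^{|w|})
\]
is onto, say $\theta=\Sigma^{|y|-1}\theta'$. In particular $\theta$ is a suspension, so $w\circ\theta$ is the corresponding combination of the classes $[y,w']\circ\theta$. Since $\theta'$ is also a suspension, (W3) gives $[y,w']\circ\theta=\pm[y,w'\circ\theta']$. The level of $w'\circ\theta'$ is one less than that of $w\circ\theta$, so it lies in $G^k(y^*)$.
\end{proof}

\begin{proposition}\label{prop_straight}
There are elements $\tilde x\in x+G^1(x)$, one for each letter $x$, such that $f=\sum_{a\in\cA}[\tilde a,\tilde a^*]$. Here $\tilde a^*$ denotes the element associated to the letter $a^*$.
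\end{proposition}

\begin{proof}
We show by induction on $k\geqslant1$ that the $\tilde x$ can be chosen so that $f-\sum_a[\tilde a,\tilde a^*]\in G^{k+1}$. For $k=1$ take $\tilde x=x$ and use Lemma~\ref{lem_lead}. Given a choice for $k$, Lemma~\ref{lem_filt}(2) and graded commutativity provide $\delta_x\in G^k(x)$ with
\[
f-\sum_a[\tilde a,\tilde a^*]=\sum_a\big([a,\delta_{a^*}]+[\delta_a,a^*]\big).
\]
By bilinearity,
\[
f-\sum_a[\tilde a+\delta_a,\tilde a^*+\delta_{a^*}]
=-\sum_a\big([\tilde a-a,\delta_{a^*}]+[\delta_a,\tilde a^*-a^*]+[\delta_a,\delta_{a^*}]\big).
\]
The right side lies in $G^{k+2}$ by Lemma~\ref{lem_filt}(1), so replacing $\tilde x$ by $\tilde x+\delta_x$ completes the inductive step. The result follows since $G^N=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The implications (a)$\Rightarrow$(b) and (c)$\Rightarrow$(d) are clear. If (b) holds, then $H_*(M)$ is free and all classes in degrees $0<d<N$ are spherical. Every proper subset of $[m]$ is then spherical, which gives (c).

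Assume (d), and relabel so that $i=m$. By Proposition~\ref{prop_one} the results of this section apply. Let $\varphi\colon W\to W$ send each letter $x$ to the element $\tilde x$ of Proposition~\ref{prop_straight}. Expressions of positive level have zero Hurewicz image, so $\varphi$ is the identity in homology and is a homotopy equivalence. Since $\varphi f_0=f$, the map $j\varphi$ extends to a homotopy equivalence $W\cup_{f_0}e^N\to M$.

For $a\in\cA$, the class $\tilde a$ is a sum of terms $w\circ\theta$ in which $w$ contains a letter of $\cA$, so it is killed by $cj$. In the same way $\tilde a^*$ is killed by $qj$. Thus $j\varphi$ is adapted, and Proposition~\ref{prop_recog} gives
\[
M\cong\mathop{\#}_{a\in\cA}\big(S^{|a|}\times S^{N-|a|}\big)
\]
in both the topological and the smooth case. This proves (a). As $\cA$ indexes a basis of $\wH_*(\Z_{K\sm m})$, Hochster's decomposition gives the stated formula, and by (c) any vertex can play the role of $m$.
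\end{proof}

\section{Applications and examples}\label{sec_apps}

We finish by proving Theorem~\ref{thmB}. In each case the task is to recognise $\Z_{K\sm i}$ as a wedge of spheres.

\subsection*{Quasi-Koszul deletions}
Let $L$ be a simplicial complex, $\Bbbk$ a field, and $S$ the polynomial ring over $\Bbbk$ on the vertices of $L$. The ideal $I_L$ is \emph{quasi-Koszul} if $\operatorname{Ext}_S(I_L,\Bbbk)$ is generated in cohomological degree zero over $\operatorname{Ext}_S(\Bbbk,\Bbbk)$. It is \emph{almost quasi-Koszul} if the submodule so generated contains all classes of degree less than the projective dimension of $I_L$.

\begin{proof}[Proof of Theorem~\ref{thmB}(1)]
Put $L=K\sm i$. By \cite[Theorem~A]{AB}, the Hurewicz image spans $\wH_*(\Z_L;\mathbb{F}_p)$ for every prime $p$. In particular reduction modulo $p$ is always onto, so $H_*(\Z_L)$ is torsion-free. The cokernel of the integral Hurewicz map is finitely generated and vanishes modulo every prime, so it is zero. Hence $\Z_L$ is homotopy equivalent to a wedge of spheres.

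If $I_K$ is almost quasi-Koszul, then every $I_{K\sm i}$ is quasi-Koszul by \cite[Proposition~5.2]{AB}. If $K$ is odd-dimensional and neighbourly, then $I_K$ has an almost linear resolution by \cite[Proposition~5.3]{AB}, and so is almost quasi-Koszul.
\end{proof}

\subsection*{A homological criterion}
Case (i) of the next result is a homotopical counterpart of Katth\"an's theorem~\cite{Ka} that trivial products imply Golodness in dimension at most three. Case (ii) is close to the results of Iriye and Kishimoto on neighbourly complexes~\cite{IK}.

\begin{proposition}\label{prop_low}
Let $L$ be a simplicial complex with $H_*(\Z_L)$ torsion-free. Then $\Z_L$ is homotopy equivalent to a wedge of spheres in each of the following cases:
\begin{enumerate}[label={\normalfont(\roman*)}]
\item all products in $\wH^*(\Z_L)$ vanish, and $\wH_p(L_V)=0$ for all $V$ and all $p>3$;
\item for some $k\geqslant2$, every set of at most $k$ vertices is a face, and $\wH_p(L_V)=0$ for all $V$ and all $p>k$.
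\end{enumerate}
\end{proposition}

\begin{proof}
Let $U$ be the vertex set of $L$, and write $Z=\Z_L$. The hypotheses pass to full subcomplexes, so by induction we may assume that all proper subsets of $U$ are spherical.

Suppose first that $L$ has a missing edge $\{u,v\}$, so that we are in case (i). If $U=\{u,v\}$ then $Z=S^3$. Otherwise $L$ is the union of $L\sm u$ and $L\sm v$ along $L'=L_{U\sm\{u,v\}}$. The Mayer--Vietoris boundary $\wH_p(L)\to\wH_{p-1}(L')$ is induced by the inclusion $L\subseteq L_{\{u,v\}}*L'=\Sigma L'$. It is dual to a product in $H^*(Z)$, and so vanishes. Thus $\wH_*(L)$ is spanned by the images of $\wH_*(L\sm u)$ and $\wH_*(L\sm v)$. Under Hochster's decomposition, these two maps are given up to sign by the homology actions of the coordinate circles, which preserve spherical classes \cite[Proposition~3.2 and Theorem~4.2]{AB}. Hence $U$ is spherical.

We may now assume that every set of at most $k$ vertices is a face, where $k=2$ in case (i). Take $j\colon W\to Z$ as in \eqref{eq_j}, and replace it by an inclusion. The groups $H_d(Z,W)\cong H_d(Z)^U$ vanish unless
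\[
|U|+2\leqslant d\leqslant|U|+4\ \text{ in case (i)},\qquad|U|+k\leqslant d\leqslant|U|+k+1\ \text{ in case (ii)}.
\]
Collapsing $\bigcup_{V\subsetneq U}\Z_{L_V}$ in $Z$ gives the smash polyhedral product, which is homotopy equivalent to $\Sigma^{|U|+1}L$ by~\cite{BBCG}. The induced map $Z/W\to\Sigma^{|U|+1}L$ is a homology isomorphism, hence a homotopy equivalence. This space has free homology in at most three consecutive degrees. In case (i) the attaching maps of its top cells are detected by $Sq^2$ on $H^1(L;\mathbb{F}_2)$, which is zero. So in both cases $Z/W$ is homotopy equivalent to a wedge of spheres.

The pair $(Z,W)$ is $(|U|+k-1)$-connected and $W$ is $2$-connected. By homotopy excision, $\pi_d(Z,W)\to\pi_d(Z/W)$ is onto for $d\leqslant|U|+k+2$. Every class in $H_d(Z,W)$ is therefore represented by some $\xi\in\pi_d(Z,W)$, and it remains to show that $\partial\xi\in\pi_{d-1}(W)$ is zero for $d$ in the range above.

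By Lemma~\ref{lem_kernel}, $\partial\xi$ is a sum of terms $w\circ\theta$ with $w$ basic and $U_w=U$. Such a word has $\ell(w)\geqslant2$. Every letter satisfies $|x|\geqslant|U_x|+k$, so
\[
|w|\geqslant|U|+(k-1)\ell(w)+1.
\]
In case (ii) this exceeds $d-1$, and $\partial\xi=0$. In case (i) it leaves only integral multiples of words $[x,y]$ with $|x|+|y|=d$. By (W2), their coefficients are cup products in $W\cup_{\partial\xi}e^d$. These products are pulled back from $Z$, since $j$ is onto in cohomology, and so they vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(2)--(4)]
The conditions in (2) and (3) are clearly necessary. Put $L=K\sm i$ and $n=\dim K+1$.

(2) Here $n=2k+1$ with $k\geqslant2$, and nonempty full subcomplexes of $K$ have no reduced cohomology below degree $k-1$. By \eqref{eq_alex}, $\wH_p(L_V)=0$ for $p>k$. Proposition~\ref{prop_low}(ii) applies.

(3) The ring $H^*(\Z_L)$ is a subring of $H^*(\Z_K)$ which vanishes in degree $m+n$. It is therefore torsion-free, and $\wH^*(\Z_L)$ has trivial products. By \eqref{eq_alex}, $\wH_p(L_V)=0$ for $p>n-2$, and $n-2\leqslant3$. Proposition~\ref{prop_low}(i) applies.

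(4) For spheres this follows from (3) and~\cite{KP1}; we give a direct argument covering all Gorenstein$^*$ complexes. A chordless cycle of length at least four is a full subcomplex of some $K\sm i$. It gives a nontrivial product in $\wH^*(\Z_{K\sm i})$, contradicting condition (c) of Theorem~\ref{thmA}.

Conversely, suppose that the $1$-skeleton is chordal. For $\varnothing\neq V\subsetneq[m]$, \eqref{eq_alex} shows that $\wH_*(K_V)$ lies in degrees $0,1,2$ and is torsion-free, since $\wH^0$ and $\wH^1$ always are. For disjoint nonempty $U$ and $V$, chordality implies that $\wH_1(K_{U\cup V})$ is generated by cycles of length three, and each of these bounds in $K_U*K_V$. So all products $\wH^0(K_U)\otimes\wH^0(K_V)\to\wH^1(K_{U\cup V})$ vanish. The only other possible products in $\wH^*(\Z_L)$ are of the form $\alpha\beta$ with $\alpha\in\wH^0(K_U)$ and $\beta\in\wH^1(K_V)$. If $\alpha\beta\neq0$, Poincar\'e duality gives $\gamma\in\wH^0(K_{[m]\sm(U\cup V)})$ with $\alpha\beta\gamma\neq0$, which is impossible as $\alpha\gamma=0$. Proposition~\ref{prop_low}(i) applies once more.
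\end{proof}

\begin{example}[Homology spheres]
Let $K$ be a neighbourly triangulation of an integral homology $3$-sphere on $m\geqslant6$ vertices. Its face numbers are determined by $m$, and its nonempty proper full subcomplexes have reduced homology only in degree one. Summing Euler characteristics in Hochster's decomposition shows that the Betti numbers of $\Z_K$ depend only on $m$. By Theorems~\ref{thmA} and~\ref{thmB}, $\Z_K$ is homeomorphic to the moment-angle manifold of the boundary of the cyclic $4$-polytope with $m$ vertices. This holds even when $K$ is not simply connected, in which case the torus action on $\Z_K$ cannot be smoothed~\cite{CJ}.
\end{example}

\end{document}
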